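\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\DeclareMathAlphabet{\mathbi}{OML}{cmm}{b}{it}
\newcommand{\bu}{\mathbi{u}}
\newcommand{\bv}{\mathbi{v}}
\newcommand{\bx}{\mathbi{x}}
\newcommand{\bX}{\mathbi{X}}
\newcommand{\be}{\mathbi{e}}
\newcommand{\bn}{\mathbi{n}}
\newcommand{\bc}{\mathbi{c}}
\newcommand{\dd}{{\rm d}}
\newcommand{\pa}{\partial}
\newcommand{\pf}{{\rm pf}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Proof}{\par\medskip\noindent\textbf{Proof:} }
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{K\"ahler Geometry, Integrability and Viscosity\\ in Stretched Navier-Stokes Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-8mm}

\begin{abstract}
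Roulstone, Banos, Gibbon and Roubtsov showed that a Burgers-type flow with uniform strain
$\gamma(t)$ is of K\"ahler type if its pressure satisfies $\nabla_3^2P>-\frac32\gamma^2$. We extend
this to every two-and-a-half-dimensional flow, with strain $\gamma(x,y,t)$, and then find all
solutions of the equations of motion for which the resulting almost K\"ahler structure is K\"ahler.
The classification is local and depends on viscosity. For the Navier-Stokes equations the
cross-sectional velocity must be affine, whereas the Euler equations admit exactly two further
families, one containing an arbitrary holomorphic function. When the inequality is reversed, the only
non-affine viscous flows with an integrable structure are strained shear layers. We also show that a
localized, uniformly stretched viscous vortex with non-zero circulation eventually satisfies the
pressure bound on one convex core and nowhere else.
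\end{abstract}

\section{Equations for a Stretched Incompressible Flow}\label{S1}

Intense vorticity in a turbulent fluid is found mostly in tubes and sheets. The standard models of
these objects are the vortex and the shear layer of Burgers (1948), in which stretching by an ambient
strain balances diffusion. Roulstone {\em et al.} (2005) proposed that such flows are organized by a
complex geometry, which they extracted from the Poisson equation for the pressure. That equation
holds at each instant and contains neither a time derivative nor the viscosity. Our aim is to extend
their geometry to a larger class of flows, and to find out what the dynamics has to say about it.

For a fluid of unit density with velocity $\bu$, pressure $P$ and viscosity $\nu\geq0$,
\begin{equation}\label{NS}
\frac{\pa\bu}{\pa t}+\bu\cdot\nabla_3\bu+\nabla_3P=\nu\nabla_3^2\bu\,,\qquad\nabla_3\cdot\bu=0\,,
\end{equation}
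and hence
\begin{equation}\label{poisson}
-\nabla_3^2P=u_{i,j}u_{j,i}\,.
\end{equation}
We write $\nabla_3$ for the gradient in $(x,y,z)$ and $\nabla$ for the gradient in $\bx=(x,y)$. All
solutions are assumed to be smooth. The {\em two-and-a-half-dimensional} flows of Gibbon {\em et al.}
(1999) are the solutions of the form
\begin{equation}\label{class}
\bu=\big(\bv(x,y,t),\;z\gamma(x,y,t)+\phi(x,y,t)\big)\,,\qquad\bv=(u_1,u_2)\,,\qquad
\nabla\cdot\bv=-\gamma\,.
\end{equation}
Their axial vorticity is $\omega=u_{2,x}-u_{1,y}$. We call $\bv$ {\em affine} if $\nabla\bv$ is
independent of $\bx$. When $\gamma=\gamma(t)$ the flow is of {\em Burgers type}, and the transformation
of Lundgren (1982) maps it to an underlying two-dimensional flow. The main theorem of Roulstone
{\em et al.} (2005) states that this two-dimensional flow is of K\"ahler type provided that
\begin{equation}\label{bound}
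\nabla_3^2P>-\tfrac32\gamma^2\,.
\end{equation}

Three matters are left open by that theorem. First, its proof needs a uniform strain, which excludes,
for instance, the two-celled vortex of Sullivan (1959). Second, `K\"ahler type' refers to an
{\em almost} complex structure. This is integrable only when the Laplacian of the pressure is uniform
in space, a condition that overdetermines (\ref{NS}), and one would like to know which solutions
survive it. Third, (\ref{bound}) is a hypothesis on an unknown, and the theorem does not say where it
holds.

We address all three. In \S\ref{S2} an almost K\"ahler structure is built for the whole class
(\ref{class}), without Lundgren's transformation. Most of the work is in \S\ref{S3}, where we classify
the two-dimensional flows in which $\nabla^2P$ depends on time alone. No boundary conditions or
symmetries are assumed. The two parts are combined in our main result, Theorem \ref{main} of
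\S\ref{S4}. It shows that the almost K\"ahler property is indifferent to viscosity, as Roulstone
{\em et al.} expected, but that the K\"ahler property is not. In \S\ref{S5} and Appendix \ref{A1} we
determine the region on which (\ref{bound}) holds at large times for a localized vortex.

The geometric approach has been developed by Roulstone {\em et al.} (2009) for three-dimensional
flows; by Banos {\em et al.} (2016), who recovered the case $\gamma=\gamma(t)$ by symplectic reduction;
and by Napper {\em et al.} (2024), who used higher symplectic geometry on Riemannian manifolds. The
last two papers restate the integrability condition, but they treat time as a parameter and do not
solve that condition together with the equations of motion. O\.za\'nski (2018) showed that
$\nabla^2P$ must vanish somewhere in a bounded plane domain with no-slip walls. On the whole plane, the
theorem of J\"orgens (1954) implies that a flow with uniform $\nabla^2P>0$ is affine, but it gives no
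local information. Other overdetermined pressure conditions have been analysed by Shan'ko (2016), for
ideal flows whose pressure is constant on particles, and by Zubarev \& Prosviryakov (2019), for
layered viscous flows at constant pressure. To our knowledge the classifications in \S\ref{S3} are
new. Their proofs start from J\"orgens' change of variables, and the separation of holomorphic from
antiholomorphic factors is in the spirit of the work of Aleman \& Constantin (2012) and Constantin \&
Mart\'in (2017) on ideal flows with harmonic labelling maps.

\section{Differential Forms and Non-Uniform Strain}\label{S2}

This section recalls the facts we need from Lychagin {\em et al.} (1993), which are also summarized in
Banos {\em et al.} (2016, \S2), and adapts them to (\ref{class}).

\subsection{Monge--Amp\`ere structures in four dimensions}

A Monge--Amp\`ere structure on a four-manifold consists of a symplectic form $\Omega$ and a two-form
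$\varpi$ with $\varpi\wedge\Omega=0$. Its pfaffian is defined by
$\varpi\wedge\varpi=\pf(\varpi)\,\Omega\wedge\Omega$. Where this is non-zero, the relation
\[
|\pf(\varpi)|^{-1/2}\,\varpi(\cdot,\cdot)=\Omega(I\cdot,\cdot)
\]
defines a tensor $I$, which is an almost complex structure if $\pf(\varpi)>0$ and an almost product
structure if $\pf(\varpi)<0$. The Lychagin--Roubtsov theorem states that $I$ is integrable if and only
if
\begin{equation}\label{LR}
\dd\big(|\pf(\varpi)|^{-1/2}\,\varpi\big)=0\,.
\end{equation}
A surface on which both forms vanish has $I$-invariant tangent planes. If $I^2=-{\rm Id}$ and $g$ is an
$I$-invariant Riemannian metric for which $g(I\cdot,\cdot)$ is closed, then $(g,I)$ is {\em almost
K\"ahler}. It is {\em K\"ahler} if $I$ is also integrable.

\subsection{The structure of a stretched flow}

For a flow of the form (\ref{class}), equation (\ref{poisson}) reads
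$-\nabla_3^2P=2\gamma^2-2\det\nabla\bv$. Therefore
\begin{equation}\label{Lambda}
\Lambda\equiv\tfrac12\nabla_3^2P+\tfrac34\gamma^2=\det\big(\nabla\bv+\tfrac12\gamma\,{\rm Id}\big)\,,
\end{equation}
which does not depend on $z$. Inequality (\ref{bound}) says that $\Lambda>0$.\footnote{Equivalently,
the velocity gradient has non-real eigenvalues, which is the vortex criterion of Chong {\em et al.}
(1990).} Fix $t$, and regard $\gamma$ and $\Lambda$ as given functions of $(x,y)$. On the phase space
with coordinates $(x,y,u_1,u_2)$ put
\[
\theta_1=\dd u_1+\tfrac12\gamma\,\dd x\,,\qquad\theta_2=\dd u_2+\tfrac12\gamma\,\dd y\,,
\]
\begin{equation}\label{pair}
\Omega=\theta_1\wedge\dd y+\dd x\wedge\theta_2\,,\qquad
\varpi=\theta_1\wedge\theta_2-\Lambda\,\dd x\wedge\dd y\,.
\end{equation}
Where $\Lambda>0$ we also introduce the metric
\begin{equation}\label{metric}
g=\Lambda^{1/2}(\dd x^2+\dd y^2)+\Lambda^{-1/2}(\theta_1^2+\theta_2^2)\,.
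\end{equation}
For uniform $\gamma$ the pair (\ref{pair}) is, up to sign, that of Banos {\em et al.} (2016), and for
$\gamma=0$ the metric is conformal to the one used by Napper {\em et al.} (2024). For non-uniform
$\gamma$ the forms $\theta_j$ are not both closed, but this does no harm.

\begin{lemma}\label{geom}
The pair (\ref{pair}) is a Monge--Amp\`ere structure with pfaffian $\Lambda$, and both forms vanish on
the graph of $\bv$. Where $\Lambda>0$, the pair $(g,I)$ is almost K\"ahler and the graph is a complex
curve with area element $|\omega|\,\dd x\,\dd y$. Over an open set on which $\Lambda\neq0$, the tensor
$I$ is integrable if and only if $\nabla\gamma=\nabla\Lambda=0$.
\end{lemma}
\Proof The form $\Omega=\dd u_1\wedge\dd y+\dd x\wedge\dd u_2+\gamma\,\dd x\wedge\dd y$ is closed,
because $\gamma$ depends only on $(x,y)$. From (\ref{pair}),
\[
\Omega\wedge\Omega=-2\,\dd x\wedge\dd y\wedge\theta_1\wedge\theta_2\neq0\,,\qquad
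\varpi\wedge\Omega=0\,,\qquad\varpi\wedge\varpi=\Lambda\,\Omega\wedge\Omega\,.
\]
On the graph, $\Omega$ vanishes by (\ref{class}) and $\varpi$ vanishes by (\ref{Lambda}).

Let $E_1,E_2,F_1,F_2$ be the frame dual to $\dd x,\dd y,\theta_1,\theta_2$. When $\Lambda>0$ we have
$IE_j=-\Lambda^{1/2}F_j$ and $IF_j=\Lambda^{-1/2}E_j$. Thus $g$ is $I$-invariant and
\[
g(I\cdot,\cdot)=\theta_1\wedge\dd x+\theta_2\wedge\dd y=\dd u_1\wedge\dd x+\dd u_2\wedge\dd y\,.
\]
This form is closed. Its restriction to a complex curve is the area form, and on the graph it equals
$\omega\,\dd x\wedge\dd y$.

Finally, with $a=|\Lambda|^{-1/2}$,
\[
\dd(a\varpi)=\dd a\wedge\dd u_1\wedge\dd u_2
-\tfrac12\big[(a\gamma)_x\,\dd u_1+(a\gamma)_y\,\dd u_2\big]\wedge\dd x\wedge\dd y\,.
\]
So (\ref{LR}) holds exactly when $a$ and $a\gamma$ are locally constant. \hfill$\square$

\section{Integrable Structures for two-dimensional flows}\label{S3}

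In this section $\bv$ is a two-dimensional incompressible flow, defined on an open set
$\cO\subset\mathbb{R}^2\times\mathbb{R}$ whose time slices are connected. Thus $\gamma=0$ and
\begin{equation}\label{vort}
\Lambda=\tfrac12\nabla^2P=\det\nabla\bv\,,\qquad\cD\omega=\nu\nabla^2\omega\,,\qquad
\cD=\pa_t+\bv\cdot\nabla\,.
\end{equation}
By Lemma \ref{geom}, we have to find the solutions for which $\Lambda=\Lambda(t)$. The symbol $\dd$
denotes the differential at fixed $t$.

\subsection{Viscous flows}

\begin{theorem}\label{visc}
Let $\nu>0$, and suppose that $\nabla^2P=2\Lambda(t)$ on $\cO$. At each time either $\bv$ is affine, or
$\Lambda\leq0$ and $\bv$ is a strained shear layer. The latter means that, after a rotation of the axes,
$\bv$ is locally of the form
\begin{equation}\label{layer}
\bv=\big(\lambda(t)x+f(y,t),\;b(t)-\lambda(t)y\big)\,,\qquad\lambda^2=-\Lambda\,.
\end{equation}
The axes are fixed during any interval in which $\bv$ is not affine.
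\end{theorem}

Conversely, (\ref{layer}) has $\det\nabla\bv=-\lambda^2$, and it is a solution whenever $\omega=-f_y$
satisfies the linear equation $\omega_t+(b-\lambda y)\omega_y=\nu\omega_{yy}$.

\Proof We use three Lemmas. The first converts the vorticity equation into an identity between
functions of two separate variables, the second shows that this identity is impossible when $\nu>0$,
and the third deals with $\Lambda=0$.

Suppose first that $\Lambda\neq0$, and work locally. Put $Z=x+iy$ and $W=u_1+iu_2$, so that
$W_Z=\frac12i\omega$ and $\Lambda=\frac14\omega^2-|W_{\bar Z}|^2$. Choose $\lambda(t)$ with
$\lambda^2=-\Lambda$. In the {\em hyperbolic} case, $\Lambda<0$, we take $\lambda>0$. In the
{\em elliptic} case, $\Lambda>0$, we take $\lambda=i\alpha$, where $\alpha$ has the sign of $\omega$.
Define
\[
h=\frac{i\omega}{2\lambda}\,,\qquad\xi=\frac{\bar W_Z}{\lambda(1+h)}\,,\qquad
\eta=-\frac{W_{\bar Z}}{\lambda(1+h)}\,,\qquad\delta=1-\xi\eta\,,
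\]
where $\bar W_Z=\pa_Z\bar W$. Here $1+h\neq0$, since $h\geq1$ in the elliptic case and $h$ is imaginary
in the hyperbolic case. The formula for $\Lambda$ becomes $|W_{\bar Z}|^2=\lambda^2(1-h^2)$, whence
\begin{equation}\label{omega}
\delta=\frac{2}{1+h}\neq0\,,\qquad\omega=-2i\lambda\left(\frac2\delta-1\right).
\end{equation}
Following J\"orgens (1954), we introduce
\[
A=\tfrac12\Big(Z+\frac W\lambda\Big),\quad B=\tfrac12\Big(\bar Z+\frac{\bar W}\lambda\Big),\quad
\tilde A=\tfrac12\Big(\bar Z-\frac{\bar W}\lambda\Big),\quad
\tilde B=\tfrac12\Big(Z-\frac W\lambda\Big).
\]
Differentiation gives
\begin{equation}\label{dA}
\delta\,\dd A=\dd Z-\eta\,\dd\bar Z\,,\quad\delta\,\dd\tilde A=\dd\bar Z-\xi\,\dd Z\,,\quad
\dd B=\xi\,\dd A\,,\quad\dd\tilde B=\eta\,\dd\tilde A\,.
\end{equation}
In particular $\dd A\wedge\dd\tilde A\neq0$. Applying $\dd$ to the last two relations shows that
\[
\dd\xi=k\,\dd A\,,\qquad\dd\eta=\tilde k\,\dd\tilde A
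\]
for some functions $k$ and $\tilde k$. In the elliptic case $\eta=\bar\xi$, $|\xi|<1$, and a tilde is
complex conjugation. In the hyperbolic case $|\xi|=|\eta|=1$, and $B,\tilde B$ are the complex
conjugates of $A,\tilde A$.

Near a point where $k\tilde k\neq0$ we may use $(\xi,\eta,t)$ as coordinates, with $\xi\in D$,
$\eta\in\tilde D$ and $t$ in an interval $T$. The sets $D$ and $\tilde D$ are conjugate discs in the
elliptic case and arcs of the unit circle in the hyperbolic case. Then $A$, $B$ and $k$ depend only on
$(\xi,t)$, while $\tilde A$, $\tilde B$ and $\tilde k$ depend only on $(\eta,t)$. The dependence is
holomorphic on discs and smooth on arcs. A prime will denote the derivative in $\xi$ or $\eta$, and a
subscript $t$ the derivative at fixed $\xi,\eta$. Put $m=A'=1/k$ and $\tilde m=\tilde A'=1/\tilde k$,
and define
\[
N=(\lambda-\pa_t)(\xi A-B)\,,\qquad\tilde N=(-\lambda-\pa_t)(\eta\tilde A-\tilde B)\,.
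\]
Since $(\xi A-B)'=A$, we have
\begin{equation}\label{N}
N'=\lambda A-A_t\,,\qquad\xi N'-N=\lambda B-B_t\,,\qquad N''=\lambda m-m_t\,,
\end{equation}
and likewise for $\tilde N$, with $-\lambda$ in place of $\lambda$.

\begin{lemma}\label{identity}
Let $\nu\geq0$ and $k\tilde k\neq0$. Put $\beta=\dot\lambda/(2\lambda)$, $H=\eta k-\xi^2\tilde k$ and
$\tilde H=\xi\tilde k-\eta^2k$. For each $t\in T$ and all $(\xi,\eta)\in D\times\tilde D$,
\begin{equation}\label{master}
\delta^2\cE=4\nu\cV\,,
\end{equation}
where
\begin{align*}
\cE&=\beta(1+\xi\eta)\delta^2+\delta\big(\eta kN'+\xi\tilde k\tilde N'\big)-N\tilde H-\tilde NH\,,\\
\cV&=3H\tilde H+\delta\big[(1+2\xi\eta)k\tilde k-\xi^2\tilde k\tilde k'-\eta^2kk'\big]\,.
\end{align*}
\end{lemma}
\Proof We have $Z=A+\tilde B$, $\bar Z=\tilde A+B$, $W=\lambda(A-\tilde B)$ and
$\bar W=\lambda(B-\tilde A)$. By (\ref{N}), the relations $\cD Z=W$ and $\cD\bar Z=\bar W$ become
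\[
m\,\cD\xi+\eta\tilde m\,\cD\eta=N'+\eta\tilde N'-\tilde N\,,\qquad
\xi m\,\cD\xi+\tilde m\,\cD\eta=\tilde N'+\xi N'-N\,.
\]
Their solution is
\begin{equation}\label{Dxi}
\delta m\,\cD\xi=\delta N'+\eta N-\tilde N\,,\qquad
\delta\tilde m\,\cD\eta=\delta\tilde N'+\xi\tilde N-N\,.
\end{equation}
Hence $\cD(\xi\eta)=\eta kN'+\xi\tilde k\tilde N'-(N\tilde H+\tilde NH)/\delta$, and (\ref{omega})
gives $\cD\omega=-4i\lambda\delta^{-3}\cE$.

From (\ref{dA}), $\delta\pa_Z=k\pa_\xi-\xi\tilde k\pa_\eta$ and
$\delta\pa_{\bar Z}=\tilde k\pa_\eta-\eta k\pa_\xi$. It follows that $\pa_Z\delta^{-1}=\delta^{-3}H$,
that $\pa_{\bar Z}\delta^{-3}=3\delta^{-5}\tilde H$, and that $\delta\pa_{\bar Z}H$ is the square
bracket in $\cV$. Thus $\pa_{\bar Z}\pa_Z\delta^{-1}=\delta^{-5}\cV$ and
$\nabla^2\omega=-16i\lambda\delta^{-5}\cV$, so (\ref{master}) is the vorticity equation. In the
elliptic case we have derived it for $\eta=\bar\xi$, but a holomorphic function on $D\times\tilde D$
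that vanishes there vanishes identically. \hfill$\square$

\begin{lemma}\label{nogo}
If $\nu>0$, then $k\tilde k=0$ wherever $\Lambda\neq0$.
\end{lemma}
\Proof Suppose not, so that (\ref{master}) holds. We want to examine it on the curve $\delta=0$, which
need not meet $D\times\tilde D$. The following piece of linear algebra lets us do so.

Consider the quotients $f/p$, where $f$ is a holomorphic (on an arc, smooth) function on $D$ and $p$ is
a non-zero polynomial. They form a vector space over the field $\mathbb{C}(\xi)$ of rational functions.
Let $\Pi$ be a $\mathbb{C}(\xi)$-linear map from this space to $\mathbb{C}(\xi)$, and let $\tilde\Pi$ be
a map of the same kind in $\eta$. At fixed $t$, (\ref{master}) is a finite sum
$\sum_jf_j(\xi)\tilde f_j(\eta)=0$. Such a relation means that $\sum_jf_j\otimes\tilde f_j=0$ in the
tensor product over $\mathbb{C}$. It therefore remains true if $\Pi$ is applied to all the $f_j$, or
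$\tilde\Pi$ to all the $\tilde f_j$, or both. Rational factors pass through these maps unchanged.

\step{Step 1: one of $k$ and $\tilde k$ is rational.} Otherwise we can choose
$\Pi(1)=\tilde\Pi(1)=0$ and $\Pi(k)=\tilde\Pi(\tilde k)=1$. Applying both maps removes every term that
is polynomial in $\xi$ or in $\eta$. The coefficient of $k\tilde k$ in $\cV$ is
$1+4\xi\eta+\xi^2\eta^2$, so we are left with the rational identity
\[
-\delta^2\big(\xi\,\Pi(N)+\eta\,\tilde\Pi(\tilde N)\big)=4\nu\big(1+4\xi\eta+\xi^2\eta^2\big)\,.
\]
Setting $\eta=1/\xi$, for a generic $\xi$, gives $0=24\nu$, which is false.

\step{Step 2: both are rational, and}
\begin{equation}\label{reflect}
\tilde k(\eta)=\eta^3k(1/\eta)\,.
\end{equation}
Equation (\ref{master}) is symmetric in the two sets of variables, so we may assume that $\tilde k$ is
rational. Apply a map $\tilde\Pi$ with $\tilde\Pi(1)=1$. Its only effect is to replace $\tilde N$ and
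$\tilde N'$ by two rational functions. The identity is now rational in $\eta$, and setting $\eta=1/\xi$
gives
\[
0=H\tilde H=-\xi^{-3}\big(k(\xi)-\xi^3\tilde k(1/\xi)\big)^2
\]
for all but finitely many $\xi\in D$. This proves the claim.

\step{Step 3: the form of $m$.} Apply in addition a map $\Pi$ with $\Pi(1)=1$, which replaces $N$ and
$N'$ by rational functions and leaves $\cV$ unchanged. Fix a generic $\xi$, and put $\eta=1/\chi$ with
$\chi=\xi+\epsilon$. By (\ref{reflect}), $H$ and $\tilde H$ are $O(\epsilon)$, as is $\delta$. The
modified $\cE$ is therefore $O(\epsilon)$, and so $\cV=O(\epsilon^3)$. On the other hand, writing
$k=k(\xi)$, $K=k(\chi)$ and $K'=k'(\chi)$, we find from (\ref{reflect}) that
\[
\chi^6\cV=3(\chi^2k-\xi^2K)(\xi K-\chi k)
+\epsilon\big[\chi(\chi+2\xi)kK-\xi^2K(3K-\chi K')-\chi^3kk'\big]\,.
\]
Up to $O(\epsilon^3)$, the two terms on the right are
\[
3\epsilon^2\xi\,(2k-\xi k')(\xi k'-k)\qquad\mbox{and}\qquad
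\epsilon^2\xi\,\big[4k^2-5\xi kk'+\xi^2(k'^2+kk'')\big]\,.
\]
Their sum is
\[
-\epsilon^2\xi\,\big[2k^2-4\xi kk'+\xi^2(2k'^2-kk'')\big]=-\epsilon^2\xi k^3\,(\xi^2/k)''\,.
\]
This must vanish. Hence, for every $t\in T$,
\begin{equation}\label{m}
m=\frac{a(t)\xi+b(t)}{\xi^2}\,,\qquad\tilde m=\frac{a(t)+b(t)\eta}{\eta^2}\,.
\end{equation}
The coefficients are smooth because $m$ is. In the elliptic case $\tilde m=\bar m$ gives $b=\bar a$. In
the hyperbolic case $\dd\bar A=\xi\,\dd A$ and $\bar\xi=1/\xi$ give $\bar m=-\xi^3m$, so that
$b=-\bar a$. Since $m\neq0$, in both cases $ab\neq0$.

\step{Step 4: the contradiction.} By (\ref{m}), $k$ has a simple pole at $\xi_0=-b/a\neq0$. By
(\ref{N}) and (\ref{m}), $N$ is a linear combination of $1$, $\xi$, $\log\xi$ and $\xi\log\xi$. Return
to the original identity (\ref{master}), fix $\eta\in\tilde D$ with $\eta\neq0,1/\xi_0$, and continue
analytically in $\xi$ to $\xi_0$ along a path that avoids the origin. The function $N$ is regular at
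$\xi_0$. The term $-4\nu\delta\eta^2kk'$ has a pole of order three there, while no other term has a pole
of order greater than two. This is impossible. \hfill$\square$

\begin{lemma}\label{flat}
Let $\nu>0$, and let $\Lambda=0$ during an open interval of time. Near any point of that interval's
slices at which $\nabla\bv\neq0$, there is a unit vector $\be(t)$ with $(\be\cdot\nabla)\bv=0$.
\end{lemma}
\Proof The matrix $\nabla\bv$ is nilpotent. Thus $\dd\bv=-\omega\,\be\,(\bn\cdot\dd\bx)$, where
$\omega\neq0$, $\be=(\cos\varphi,\sin\varphi)$ and $\bn=(-\sin\varphi,\cos\varphi)$ for a smooth angle
$\varphi$. The $\bn$-component of $\dd(\dd\bv)=0$ is $\dd\varphi\wedge(\bn\cdot\dd\bx)=0$. So the
integral curves of $\be$ are straight lines, on which $\varphi$ and $\bv$ are constant. We must show
that $\dd\varphi=0$.

If not, these lines can be written locally as $\bn\cdot\bx=p(\varphi,t)$. Let a prime now denote
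$\pa_\varphi$, and put $\bc=p\bn-p'\be$, so that $\bc'=q\be$ with $q=-p-p''$. In the coordinates
$(r,\varphi)$ defined by $\bx=\bc+r\be$ we have $r\neq0$ and
\[
\be\cdot\nabla=\pa_r\,,\qquad\bn\cdot\nabla=r^{-1}(\pa_\varphi-q\pa_r)\,,\qquad
\nabla^2=\pa_r^2+r^{-1}\pa_r+(\bn\cdot\nabla)^2\,.
\]
Moreover $\bv'=-R\be$ and $\omega=R/r$ for some $R(\varphi,t)\neq0$. If we write
$\bv-\bc_t=V_1\be+V_2\bn$, the vorticity equation is
\[
\frac{R_t}{r}+\frac{V_2R'-V_1R}{r^2}+\frac{qRV_2}{r^3}
=\nu\left[\frac{R+R''}{r^3}+\frac{3qR'+q'R}{r^4}+\frac{3q^2R}{r^5}\right].
\]
All the numerators are independent of $r$. Comparing powers gives $q=0$, then $R''+R=0$, and
$V_2R'=V_1R$. Since now $\bc'=0$, we have $V_2'=-V_1$ and $V_1'=V_2-R$. Consequently
\[
(V_2R)'=0\,,\qquad V_2''+V_2=R\,.
\]
At fixed $t$, the linear equations for $R$ and $V_2$ extend them to entire functions of $\varphi$. The
sinusoid $R$ has a zero, so the constant $V_2R$ is zero. Hence $V_2\equiv0$, and then $R\equiv0$, which
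is a contradiction. \hfill$\square$

\par\medskip
We can now finish the proof of Theorem \ref{visc}. When $\Lambda>0$, Lemma \ref{nogo} gives
$k=\tilde k=0$. Then $\xi$, $\eta$ and $h$ are uniform in space, and $\bv$ is affine.

For $\Lambda\leq0$ we use the interior regularity theorem of Kahane (1969): a smooth solution of the
unforced equations with $\nu>0$ is real-analytic in the space variables. If $\Lambda(t)<0$, then Lemma
\ref{nogo} and analyticity show that either $\xi$ or $\eta$ is constant on the slice. If $\xi$ is
constant, the relation $\dd\bar A=\xi\,\dd A$ says that the image of $\nabla\bv+\lambda\,{\rm Id}$ is a
fixed line $\mathbb{R}\be$. As $(\nabla\bv)^2=\lambda^2\,{\rm Id}$, it follows that
\begin{equation}\label{eigen}
(\be\cdot\nabla)\bv=\lambda\be
\end{equation}
on the slice, for a constant unit vector $\be$. If $\eta$ is constant the same holds with $-\lambda$,
which we rename $\lambda$. If $t$ is interior to the set $\{\Lambda=0\}$, then (\ref{eigen}) holds with
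$\lambda=0$, by Lemma \ref{flat} and analyticity.

The times at which $\bv$ is not affine form an open set, on which $\Lambda\leq0$. The times just treated
are dense in this set, so (\ref{eigen}) extends to all of it by compactness of the unit circle. Taking
the $x$-axis along $\be$ and using $\nabla\cdot\bv=0$, we obtain (\ref{layer}). At these times
$\be\cdot\nabla\omega=0$ and $\nabla\omega\not\equiv0$, so $\be$ can be chosen to depend smoothly on $t$.
Applying $\be\cdot\nabla$ to the vorticity equation and using (\ref{eigen}) gives
$\be\cdot\nabla\pa_t\omega=0$. Hence $\dot{\be}\cdot\nabla\omega=0$, and so $\dot{\be}=0$.
\hfill$\blacksquare$

\subsection{Inviscid flows}

\begin{theorem}\label{euler}
Let $\nu=0$ and $\nabla^2P>0$ on $\cO$. Then $\nabla^2P$ depends on time alone if and only if each point
of an open dense subset of $\cO$ has a neighbourhood on which the flow is one of the following.
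\begin{enumerate}
\item[(a)] An affine flow.
\item[(b)] A flow whose particle paths, labelled by $\zeta\in\mathbb{C}$, are
\[
Z=Z_0(t)+e^{i\alpha t}\zeta+e^{-i\alpha t}\,\overline{F(\zeta)}\,,\qquad F\mbox{ holomorphic},\quad
|F'|<1\,.
\]
\item[(c)] A circular flow about a moving centre,
\[
W=\dot Z_0+iV(R)\,\frac{Z-Z_0}{R}\,,\qquad R=|Z-Z_0(t)|\,,\qquad V^2=\alpha^2R^2+b_0>0\,.
\]
\end{enumerate}
In (b) and (c), $\alpha$ and $b_0$ are non-zero real constants, $Z_0(t)$ is arbitrary, and
$\nabla^2P=2\alpha^2$.
\end{theorem}

\par\noindent\textbf{Remark:} The flows themselves are classical. Those in (b) are, apart from the
translation, the Ptolemaic flows of Abrashkin \& Yakubovich (1984) with opposite frequencies. The
content of the theorem is that there are no others.

\Proof In (b) the Jacobian $1-|F'|^2$ is independent of time, and the acceleration
$\ddot Z_0-\alpha^2(Z-Z_0)$ is a gradient with divergence $-2\alpha^2$. In (c) a steady circular flow is
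seen from a translating frame, and $\det\nabla\bv=VV'/R=\alpha^2$. So $\nabla\Lambda=0$ in all three
cases, and sufficiency follows by continuity.

Now let $\Lambda=\alpha(t)^2$, and use the variables of Lemma \ref{identity}. The flow is affine on the
interior of $\{k=0\}$. After discarding a closed nowhere dense set, it remains to consider neighbourhoods
$D\times T$ on which $k\neq0$, $\xi\neq0$, and $N''$ is either identically zero or nowhere zero. Put
$\kappa=k/\xi$, and write $\tilde f(\eta)=\overline{f(\bar\eta)}$ for any holomorphic $f$. Dividing
$\cE=0$ by $\xi\eta$ gives
\begin{equation}\label{E0}
\frac{\beta(1+\xi\eta)\delta^2}{\xi\eta}+\kappa N'+\eta\kappa(N-\xi N')
+\tilde\kappa\tilde N'+\xi\tilde\kappa(\tilde N-\eta\tilde N')=N\tilde\kappa+\kappa\tilde N\,.
\end{equation}
Applying $\pa_\xi^2\pa_\eta^2$, we obtain
\begin{equation}\label{E1}
4\beta\big(1+\xi^{-3}\eta^{-3}\big)=N''\tilde\kappa''+\kappa''\tilde N''\,.
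\end{equation}
Choose a complex-linear functional $\ell$ that annihilates $\kappa''$ but not both of $1$ and
$\xi^{-3}$. Apply $\ell$ in $\xi$, and its conjugate $\tilde f\mapsto\overline{\ell(f)}$ in $\eta$. The
result is $\beta\,(|\ell(1)|^2+|\ell(\xi^{-3})|^2)=0$. Thus $\beta=0$, and $\alpha$ is constant.

\step{Case 1: $N''\equiv0$.} By (\ref{N}), $m_t=i\alpha m$ and so $\kappa_t=-i\alpha\kappa$. Write
$N=n_0+n_1\xi$ and $q=n_1-\bar n_0$. Equation (\ref{E0}) reduces to
\[
\kappa\,(q-\bar q\eta)+\tilde\kappa\,(\bar q-q\xi)=0\,.
\]
Suppose that $q\neq0$ during some interval. Separating variables shows that $\kappa/(\bar q-q\xi)$ is
imaginary and independent of $\xi$, so that $\kappa=a(t)+\bar a(t)\xi$. Then $\kappa_t=-i\alpha\kappa$
requires both $\dot a=-i\alpha a$ and $\dot a=i\alpha a$, which contradicts $\kappa\neq0$. Hence $q=0$,
and (\ref{Dxi}) gives $\cD\xi=0$. Integrating $A'=m$ and $B'=\xi m$, we find
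\[
A=A_0(t)+e^{i\alpha t}\zeta(\xi)\,,\qquad B=B_0(t)+e^{i\alpha t}F(\zeta(\xi))\,,
\]
where $\zeta'\neq0$ and $\dd F/\dd\zeta=\xi$. Since $Z=A+\bar B$ and $\zeta$ is constant on particles,
this is (b).

\step{Case 2: $N''\neq0$.} At each time, (\ref{E1}) shows that $\kappa''/N''$ is an imaginary constant.
Thus $\kappa=icN+a+b\xi$ with $c$ real. Equation (\ref{E0}) becomes
$p_0+\eta p_1+\tilde p_0+\xi\tilde p_1=0$, where
\[
p_0=\kappa N'-\bar aN\,,\qquad p_1=\kappa(N-\xi N')-\bar bN\,.
\]
Differentiating twice in $\xi$ gives $p_0''=p_1''=0$. Comparing coefficients then gives
$p_0=h_0+h_1\xi$ and $p_1=-\bar h_1+h_2\xi$, with $h_0$ and $h_2$ imaginary. Now
\[
0=p_1''+\xi p_0''=-\big(a+\bar b+(b+\bar a)\xi\big)N''\,,
\]
so $b=-\bar a$. With this value, $0=p_0''=3\kappa'N''+\kappa N'''$, and therefore
$N''=C(t)\kappa^{-3}$. Also
\[
ic\,(p_1+\xi p_0)=icN(\kappa+a-\bar a\xi)=\kappa^2-(a-\bar a\xi)^2\,,
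\]
which shows that $\kappa^2=\bar\mu+2r\xi+\mu\xi^2$, with $\mu=\bar a^2+ich_1$ and $r$ real. Both $\mu$
and $r$ are smooth in $t$, because $\kappa$ is. Since $m=1/(\xi\kappa)$, the last equation in (\ref{N})
reads
\[
C\xi=i\alpha\kappa^2+\tfrac12(\kappa^2)_t\,.
\]
The coefficients of $\xi^2$ and $1$ give $\dot\mu=-2i\alpha\mu$ and $\dot\mu=2i\alpha\mu$. Hence
$\mu=0$, $r\neq0$ and $C=2i\alpha r+\dot r$. But $icC=\kappa^3\kappa''=-r^2$, so $C$ is imaginary and
$\dot r=0$.

Integration now gives $A-A_0(t)=-2/\kappa$ and $B-B_0(t)=2\xi/\kappa$, whose product is $-2/r$. Put
$Z_0=A_0+\bar B_0$ and $W_0=i\alpha(A_0-\bar B_0)$, and let $\hat Z=Z-Z_0$ and $\hat W=W-W_0$. These are
non-zero because $|\xi|<1$. The product relation is
\[
|\hat Z|^2-\frac{|\hat W|^2}{\alpha^2}+\frac{2}{i\alpha}\,{\rm Re}\big(\hat W\,\overline{\hat Z}\,\big)
=-\frac8r\,.
\]
So $\hat W$ is perpendicular to $\hat Z$, and $|\hat W|^2=\alpha^2|\hat Z|^2+b_0$ with
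$b_0=8\alpha^2/r$. The vorticity is then a fixed, non-constant function of $|Z-Z_0(t)|$, and
$\cD\omega=0$ forces $W_0=\dot Z_0$. This is (c). \hfill$\blacksquare$

\section{A result for all two-and-a-half-dimensional flows}\label{S4}

We return to the class (\ref{class}). When $\gamma=\gamma(t)$, the transformation of Lundgren (1982), in
the form given by Gibbon {\em et al.} (1999), is
\begin{equation}\label{lund}
s=\exp\int_0^t\gamma\,\dd t'\,,\quad\hat t=\int_0^ts\,\dd t'\,,\quad\hat\bx=s^{1/2}\bx\,,\quad
\bv=-\tfrac12\gamma\bx+s^{1/2}\hat\bv(\hat\bx,\hat t)\,,
\end{equation}
where the origin of time is any instant of the motion. We call $\hat\bv$ the underlying two-dimensional
flow. The following theorem is the main result of the paper.

\begin{theorem}\label{main}
Let (\ref{class}) be a solution of (\ref{NS}) for $\bx$ in a connected open set $U$ and $t$ in an open
interval $T$, with any strain $\gamma(x,y,t)$.
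\begin{enumerate}
\item[(i)] At each time, the pair (\ref{pair}) defines an almost complex structure $I$ precisely over
the set where $\nabla_3^2P>-\frac32\gamma^2$. There $(g,I)$ is almost K\"ahler, and the graph of $\bv$
is a complex curve whose area is $\int|\omega|\,\dd x\,\dd y$. If $\gamma$ is uniform, $I$ is the
structure of the underlying two-dimensional flow.
\item[(ii)] Let $\nu>0$, and let this bound hold on $U\times T$. Then $(g,I)$ is K\"ahler for every
$t\in T$ if and only if $\bv$ is affine for every $t\in T$.
\item[(iii)] Let $\nu=0$, and let this bound hold on $U\times T$. Then $(g,I)$ is K\"ahler for every
$t\in T$ if and only if $\gamma$ is uniform and, locally on an open dense set, $\hat\bv$ is one of the
flows (a), (b), (c) of Theorem \ref{euler}.
\item[(iv)] Let $\nu>0$, and let $\nabla_3^2P<-\frac32\gamma^2$ on $U\times T$. Then the almost product
structure $I$ is integrable for every $t\in T$ if and only if $\gamma$ is uniform and $\hat\bv$ is at
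each time either affine or a strained shear layer (\ref{layer}).
\end{enumerate}
\end{theorem}
\Proof The first two assertions of (i) are contained in Lemma \ref{geom}. Suppose that $\gamma$ is
uniform. Then (\ref{lund}) gives $\hat\nabla\cdot\hat\bv=0$ and
\[
\bv_t+\bv\cdot\nabla\bv-\nu\nabla^2\bv=-\tfrac12\big(\dot\gamma-\tfrac12\gamma^2\big)\bx
+s^{3/2}\big(\hat\bv_{\hat t}+\hat\bv\cdot\hat\nabla\hat\bv-\nu\hat\nabla^2\hat\bv\big)\,.
\]
The left side and the first term on the right are gradients. So $\hat\bv$ solves the two-dimensional
equations with the same viscosity, on an open set with connected time slices. By (\ref{Lambda}),
\[
\hat\Lambda\equiv\det\hat\nabla\hat\bv=s^{-2}\Lambda\,.
\]
On phase space $\theta_j=s^{1/2}\dd\hat v_j$. Hence $\Omega=\hat\Omega$ and $\varpi=s\hat\varpi$, where
the hatted forms belong to $\hat\bv$, and the two tensors $I$ coincide. This completes (i).

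By Lemma \ref{geom}, $I$ is integrable for every $t\in T$ if and only if $\gamma$ and $\Lambda$ depend
on time alone. This is the same as saying that $\gamma$ is uniform and $\hat\Lambda$ depends on $\hat t$
alone. Part (iii) now follows from Theorem \ref{euler}, and (iv) from Theorem \ref{visc} and its
converse. In (ii), Theorem \ref{visc} shows that $\hat\bv$, and hence $\bv$, is affine. Conversely, if
$\bv$ is affine then $\gamma=-\nabla\cdot\bv$ and $\Lambda$ are uniform. \hfill$\blacksquare$

\par\medskip
The theorem of Roulstone {\em et al.} (2005) is the case $\gamma=\gamma(t)$ of (i). To see that the
extension has content, note that $\Lambda=\frac14\omega^2$ on the axis of any axisymmetric flow of the
form (\ref{class}). Part (i) therefore applies near the axis of Sullivan's vortex, whose strain varies
with radius.

Since $U$ and $T$ may be arbitrarily small, (ii) shows that the structure of a viscous vortex cannot be
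K\"ahler on any open region of space-time where $\nabla\omega\neq0$. This cannot be seen from the
Poisson equation alone: each flow in Theorem \ref{euler}(b) satisfies (\ref{poisson}) with a K\"ahler
structure at every instant. Sheets behave differently from tubes. The Burgers layer
$\bu=(f(y),-\gamma y,\gamma z)$, with $\gamma>0$ constant, has $\Lambda=-\frac14\gamma^2$ and an
integrable product structure, and (iv) shows that this property singles out the shear layers among
non-affine viscous flows.

\section{Remarks on vortex cores and rotating flows}\label{S5}

Although the K\"ahler property is exceptional for viscous flows, the almost K\"ahler property is not.
For a localized vortex we can replace the hypothesis on the pressure by one on the circulation. Let
$\tau_*\approx1.256$ be the positive root of $e^\tau=1+2\tau$.

\begin{theorem}\label{core}
Let $\nu>0$, and let $\gamma(t)$ be a uniform strain for which $\hat t\to\infty$ as $t\to\infty$ (for
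example, any $\gamma\geq0$). Let $\hat\bv$ be the flow on $\mathbb{R}^2$ given by the Biot--Savart law,
starting from a smooth, compactly supported vorticity with total circulation $\Gamma\neq0$. Then for all
large $t$ the set
\[
U_t=\big\{\bx\in\mathbb{R}^2:\ \nabla_3^2P>-\tfrac32\gamma^2\big\}
\]
is a bounded, strictly convex domain with smooth boundary. After division by $(\nu\hat t/s)^{1/2}$, its
boundary converges smoothly to the circle of radius $2\sqrt{\tau_*}$ about the origin. The area of the
complex curve over $U_t$ tends to $(1-e^{-\tau_*})|\Gamma|$.
\end{theorem}

The initial vorticity may be large and may change sign. The limiting circle is the familiar radius of
maximum swirl of the Burgers vortex. The proof, given in the Appendix, rests on the convergence theorem
of Gallay \& Wayne (2005). What has to be added is a far-field estimate that rules out further
components of $U_t$.

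Roulstone {\em et al.} (2005) also considered plane flow in a frame rotating with constant angular
velocity $\frac12f$, for which $\nabla^2P=2\det\nabla\bv+f\omega$. In the inertial frame the determinant
of the velocity gradient is
\[
\det\nabla\bv+\tfrac12f\omega+\tfrac14f^2=\tfrac12\big(\nabla^2P+\tfrac12f^2\big)\,.
\]
Theorems \ref{visc} and \ref{euler}, applied in that frame, therefore classify the integrable complex
structures of the rotating problem too. In particular, a viscous rotating flow in which $\nabla^2P$
remains uniform and greater than $-\frac12f^2$ is affine.

\section{Summary}

The inequality $\nabla_3^2P>-\frac32\gamma^2$ is the exact condition for the Monge--Amp\`ere structure
of a two-and-a-half-dimensional flow to be almost K\"ahler, whether or not the strain is uniform. For a
localized, uniformly stretched viscous vortex with non-zero circulation, it eventually holds on a single
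convex core. Requiring the structure to be integrable leaves only affine flows and strained shear layers
when $\nu>0$, and only the affine flows can be K\"ahler. When $\nu=0$ there are two further K\"ahler
families.

These results concern the class (\ref{class}) and the structure (\ref{pair}). We have not treated the
inviscid problem with $\Lambda\leq0$. Nor have we treated general three-dimensional flows with uniform
$\nabla_3^2P$, for which we know of no analogue of the variables used in \S\ref{S3}.

\appendix
\section{The almost K\"ahler core at large times}\label{A1}

Here we prove Theorem \ref{core}. Let $\hat\omega$ be the vorticity of $\hat\bv$, and put
\[
\bX=\frac{\hat\bx}{(\nu\hat t)^{1/2}}\,,\qquad w(\bX,\hat t)=\nu\hat t\,\hat\omega\,,\qquad
G(\bX)=\frac{1}{4\pi}\,e^{-|\bX|^2/4}\,.
\]
We use three known facts, in which $\hat t\geq1$ and the constants depend on $\nu$ and the data.
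\begin{enumerate}
\item $\|w-\Gamma G\|_\infty\to0$ as $\hat t\to\infty$ (Gallay \& Wayne 2005, Theorem 1.2).
\item $|w|\leq Ce^{-|\bX|^2/8}$. This is the Gaussian bound of Carlen \& Loss (1995, Theorem 3), applied
to compactly supported data; see also Gallay \& Wayne (2005, \S2.2).
\item $\|\nabla^jw\|_\infty\leq C_j$ for every $j$ (Giga {\em et al.} 2010, Chapter 2).
\end{enumerate}
Let $\rho=w-\Gamma G$. By the second fact, $|\rho|\leq C\|\rho\|_\infty^{1/2}e^{-|\bX|^2/16}$. On each
unit disc $Q$ we have the interpolation inequality
\[
\|\nabla^j\rho\|_{L^\infty(Q)}\leq C_j\,\|\rho\|_{L^\infty(Q)}^{1/2}\,\|\rho\|_{C^{2j}(Q)}^{1/2}\,.
\]
Together with the first and third facts, this shows that $(1+|\bX|)^n\nabla^j\rho\to0$ uniformly, for
all $n$ and $j$.

Split the Biot--Savart kernel $\mathcal{K}=\bX^\perp/(2\pi|\bX|^2)$ with a smooth cut-off as
$\mathcal{K}_1+\mathcal{K}_2$, where $\mathcal{K}_1$ is integrable with compact support and
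$|\nabla\mathcal{K}_2|\leq C(1+|\bX|)^{-2}$. Then
\[
\nabla^{j+1}(\mathcal{K}*\rho)=\mathcal{K}_1*\nabla^{j+1}\rho+\nabla\mathcal{K}_2*\nabla^j\rho\,.
\]
Using $1+|\bX|\leq(1+|\bX-\bX'|)(1+|\bX'|)$ in the two convolutions, we deduce that
\begin{equation}\label{far}
(1+|\bX|)^2\,\nabla^{j+1}(\mathcal{K}*\rho)\to0\quad\mbox{uniformly, for every }j\geq0\,.
\end{equation}

Let $E=\det\nabla(\mathcal{K}*w)=(\nu\hat t/s)^2\Lambda$, so that the rescaled $U_t$ is $\{E>0\}$. Let
$E_0$ be the same determinant for $\Gamma G$. Since $|\nabla(\mathcal{K}*G)|\leq C(1+|\bX|)^{-2}$,
(\ref{far}) implies that
\begin{equation}\label{Econv}
(1+|\bX|)^4(E-E_0)\to0\ \mbox{ uniformly,}\qquad E\to E_0\ \mbox{ in }C^\infty_{\rm loc}\,.
\end{equation}
With $\tau=\frac14|\bX|^2$, the swirl velocity of $\Gamma G$ is $V=\Gamma(1-e^{-\tau})/(2\pi|\bX|)$, and
\[
E_0=\frac{V}{|\bX|}\frac{\dd V}{\dd|\bX|}
=\frac{\Gamma^2}{4\pi^2|\bX|^4}\,(1-e^{-\tau})\big((1+2\tau)e^{-\tau}-1\big)\,.
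\]
This function is positive for $0\leq\tau<\tau_*$, has a simple zero at $\tau_*$, and is negative beyond
it, with $|\bX|^4E_0\to-\Gamma^2/(4\pi^2)$ at infinity. Thus $(1+|\bX|)^4|E_0|$ is bounded away from
zero outside a thin annulus around $\tau=\tau_*$. By (\ref{Econv}), $E$ has the sign of $E_0$ outside
the annulus for large $t$, and is strictly decreasing in $|\bX|$ inside it. By the implicit function
theorem, $\{E=0\}$ is a single radial graph that converges smoothly to the circle $\tau=\tau_*$. Its
curvature is therefore eventually positive. Finally, by Theorem \ref{main}(i), the area of the curve over
$U_t$ is
\[
\int_{U_t}|\omega|\,\dd x\,\dd y=\int_{\{E>0\}}|w|\,\dd\bX\ \longrightarrow\
|\Gamma|\int_{\{\tau<\tau_*\}}G\,\dd\bX=(1-e^{-\tau_*})|\Gamma|\,.
\]
This completes the proof. \hfill$\blacksquare$

\begin{center}
{\sc References}
\end{center}
\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

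Abrashkin, A. A. \& Yakubovich, E. I. (1984) Planar rotational flows of an ideal fluid.
{\em Sov. Phys. Dokl.}, {\bf 29}, 370-371.

Aleman, A. \& Constantin, A. (2012) Harmonic maps and ideal fluid flows.
{\em Arch. Ration. Mech. Anal.}, {\bf 204}, 479-513.

Banos, B., Roubtsov, V. N. \& Roulstone, I. (2016) Monge--Amp\`ere structures and the geometry of
incompressible flows. {\em J. Phys. A}, {\bf 49}, 244003; arXiv:1510.02327.

Burgers, J. M. (1948) A mathematical model illustrating the theory of turbulence.
{\em Adv. Appl. Mech.}, {\bf 1}, 171-199.

Carlen, E. A. \& Loss, M. (1995) Optimal smoothing and decay estimates for viscously damped conservation
laws, with applications to the 2-D Navier-Stokes equation. {\em Duke Math. J.}, {\bf 81}, 135-157.

Chong, M. S., Perry, A. E. \& Cantwell, B. J. (1990) A general classification of three-dimensional flow
fields. {\em Phys. Fluids} A, {\bf 2}, 765-777.

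Constantin, O. \& Mart\'in, M. J. (2017) A harmonic maps approach to fluid flows.
{\em Math. Ann.}, {\bf 369}, 1-16; arXiv:1604.02637.

Gallay, Th. \& Wayne, C. E. (2005) Global stability of vortex solutions of the two-dimensional
Navier-Stokes equation. {\em Comm. Math. Phys.}, {\bf 255}, 97-129; arXiv:math/0402449.

Gibbon, J. D., Fokas, A. S. \& Doering, C. R. (1999) Dynamically stretched vortices as solutions of the
3D Navier-Stokes equations. {\em Physica D}, {\bf 132}, 497-510.

Giga, M.-H., Giga, Y. \& Saal, J. (2010) {\em Nonlinear Partial Differential Equations: Asymptotic
Behavior of Solutions and Self-Similar Solutions}. Boston: Birkh\"auser.

J\"orgens, K. (1954) \"Uber die L\"osungen der Differentialgleichung $rt-s^2=1$.
{\em Math. Ann.}, {\bf 127}, 130-134.

Kahane, C. (1969) On the spatial analyticity of solutions of the Navier-Stokes equations.
{\em Arch. Ration. Mech. Anal.}, {\bf 35}, 386-405.

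Lundgren, T. S. (1982) Strained spiral vortex model for turbulent fine structure.
{\em Phys. Fluids}, {\bf 25}, 2193-2203.

Lychagin, V. V., Roubtsov, V. N. \& Chekalov, I. V. (1993) A classification of Monge--Amp\`ere
equations. {\em Ann. Sci. \'Ec. Norm. Sup.}, {\bf 26}, 281-308.

Napper, L., Roulstone, I., Rubtsov, V. \& Wolf, M. (2024) Monge--Amp\`ere geometry and vortices.
{\em Nonlinearity}, {\bf 37}, 045012; arXiv:2302.11604.

O\.za\'nski, W. S. (2018) A generalised comparison principle for the Monge--Amp\`ere equation and the
pressure in 2D fluid flows. {\em C. R. Math.}, {\bf 356}, 198-206.

Roulstone, I., Banos, B., Gibbon, J. D. \& Roubtsov, V. N. (2005) K\"ahler geometry and the
Navier-Stokes equations. arXiv:nlin/0509023.

Roulstone, I., Banos, B., Gibbon, J. D. \& Roubtsov, V. N. (2009) A geometric interpretation of coherent
structures in Navier-Stokes flows. {\em Proc. R. Soc.} A, {\bf 465}, 2015-2021.

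Shan'ko, Yu. V. (2016) Analysis of overdetermined system that describes the special class of
two-dimensional motion of an ideal fluid. arXiv:1608.08186.

Sullivan, R. D. (1959) A two-cell vortex solution of the Navier-Stokes equations.
{\em J. Aerospace Sci.}, {\bf 26}, 767-768.

Zubarev, N. M. \& Prosviryakov, E. Yu. (2019) On exact solutions for layered three-dimensional
nonstationary isobaric flows of a viscous incompressible fluid (in Russian).
{\em Prikl. Mekh. Tekh. Fiz.}, {\bf 60}(6), doi:10.15372/PMTF20190607.

\endgroup
\end{document}
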